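\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\title{A Simpler, Deterministic Algorithm for the Exact Matching Distance\\ in $2$-parameter Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance $d_\M$ compares two $2$-parameter persistence modules through the bottleneck distances of their restrictions to lines.
Bjerkevik and Kerber proved that it can be computed exactly in expected time $O(n^5\log^3 n)$ and $O(n^2)$ space, for presentations with $n$ generators and relations in total.
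We give a short, self-contained proof of this theorem, with a deterministic algorithm that takes $O(n^5\log^2 n)$ time and $O(n^2)$ space.
We first show that $d_\M\geq\lambda$ can be decided by visiting only the vertices of a line arrangement, which insertion sort does without any treatment of degenerate cases.
Then we observe that the $O(n^6)$ possible values of $d_\M$ come in $O(n^5)$ lists that are already sorted, so that a binary search finds the right one.
\end{abstract}

\section{Introduction}

Persistent homology describes a data set filtered by one parameter by a \emph{barcode}, and two barcodes are compared with the \emph{bottleneck distance}.
With two parameters, no such complete description is available~\cite{cz}, and the interleaving distance, which generalizes the bottleneck distance, is NP-hard to compute~\cite{bbk}.
The \emph{matching distance} $d_\M$~\cite{cerri} is a tractable substitute.
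One restricts both modules to a line of positive slope, takes the bottleneck distance of the restrictions, and maximizes over all lines.

Kerber, Lesnick and Oudot~\cite{klo} gave the first exact polynomial-time algorithm for $d_\M$.
Bjerkevik and Kerber~\cite{bk} lowered the cost to $O(n^5\log^3 n)$ expected time and $O(n^2)$ space, where $n$ counts the generators and relations in the input.
Without randomization, their method takes $O(n^6\log n)$ time.

\paragraph{Contribution.}
We give a simpler proof of the theorem of Bjerkevik and Kerber.
It also gives a little more: $d_\M$ can be computed \emph{deterministically} in $O(n^5\log^2 n)$ time and $O(n^2)$ space (Theorem~\ref{thm:main}).
Like~\cite{bk}, we solve a decision problem and then search among candidate values.
Both halves become simpler.

\begin{itemize}
\item We ask whether $d_\M\geq\lambda$. The witnesses for this inequality are stable under passing to the boundary of a face of an arrangement (Lemma~\ref{lem:face}). This one lemma supplies both the lines to be checked and the candidate values. The decision algorithm no longer walks through the regions of an arrangement, and it needs no case analysis of crossings and no multiplicities.
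\item We show that the candidates form $O(n^5)$ sorted lists with constant-time access to each entry. Binary search with weighted medians then replaces the randomized incremental construction of~\cite{bk}, together with its probabilistic analysis and its subroutine for detecting vertices in a slab.
\end{itemize}

Beyond textbook facts on polyhedra and search trees, the only result we use without proof is a classical theorem on bipartite matchings, stated in Section~\ref{sec:prelim}.

\paragraph{Motivation and related work.}
The matching distance is stable~\cite{cerri,landi} and can be approximated by subdividing the space of lines~\cite{biasotti,kn}.
Bapat et al.~\cite{bapat} and Brooks et al.~\cite{brooks} describe in geometric terms a finite set of lines that realizes it, without improving the running time of~\cite{bk}.

Much of our plan is due to Bjerkevik and Kerber~\cite{bk}.
They introduced the arrangement of $O(n^2)$ planes that we use, showed that $d_\M$ is the height of one of its vertices, and combined barcode updates with single augmenting paths, working line by line to save memory.
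Their arrangement refines one of Lesnick and Wright~\cite{lw}.
Lemma~\ref{lem:swap} is the vineyard update of Cohen-Steiner, Edelsbrunner and Morozov~\cite{cem}, and Lemma~\ref{lem:augment} follows Efrat, Itai and Katz~\cite{eik} (see also~\cite{kmn}); we include short proofs of both.
Weighted medians are a standard tool for searching sorted lists~\cite{jm,fj}.
They descend from the median of medians~\cite{blum}, which~\cite{bk} also uses to save memory.

\section{Overview of our approach}

\paragraph{The decision problem.}
On the line $y=ax+b$, each generator and relation appears at a time that is the maximum of two affine functions of $(a,b)$.
Whether the bottleneck distance on that line is at least $\lambda$ depends only on $O(n^2)$ weak inequalities between these times, which we call \emph{tests}.
A test that holds in a face of the associated arrangement also holds on the boundary of that face, so it is enough to check vertices.
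For fixed $\lambda$, the vertices lie on $O(n^2)$ lines in the $(a,b)$-plane.
Along one such line, each test changes its outcome a bounded number of times.
We jump from vertex to vertex, re-sort, repair the barcodes and a matching between them, and charge all repairs to the tests that changed.
It does not matter how many tests change at once.

\paragraph{The search.}
When $\lambda$ is a variable too, the distance is the $\lambda$-coordinate of the solution of three linear equations.
One of these has the $y$-coordinate of an input grade as its right-hand side.
If we vary only this right-hand side, the solution moves along a line.
Sorting the $n$ input $y$-coordinates once therefore sorts the candidates in groups of $n$.
This saves the factor of $n$ by which the number of candidates exceeds our time budget.

\section{Persistence modules and the bottleneck distance}
\label{sec:prelim}

We fix a field $F$.
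As usual, arithmetic in $F$ and arithmetic and comparisons in $\R$ take constant time, and a number takes constant memory.

\paragraph{Presentations.}
Let $P$ be $\R$ or $\R^2$, ordered coordinatewise.
A \emph{presentation} is a matrix $Q$ over $F$ whose rows (\emph{generators}) and columns (\emph{relations}) carry \emph{grades} in $P$, such that $Q_{g,r}\neq0$ implies $\gr(g)\leq\gr(r)$.
Write $e_g$ for the unit vector of row $g$ and $Q_r$ for column $r$.
The \emph{persistence module} presented by $Q$ consists of the spaces
\begin{equation}
\label{eq:module}
M_p=\spn\{e_g\mid \gr(g)\leq p\}\,/\,\spn\{Q_r\mid \gr(r)\leq p\},\qquad p\in P,
\end{equation}
and the maps $M_p\to M_q$ induced by inclusion for $p\leq q$.

\paragraph{From presentations to barcodes.}
Fix total orders on the rows and on the columns of $Q$.
The \emph{pivot} of a nonzero column is the last row in which it is nonzero.
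A \emph{reduction} of $Q$ is a pair $(R,V)$ such that $R=QV$, the matrix $V$ is invertible and upper triangular, and the nonzero columns of $R$ have distinct pivots.
Gaussian elimination finds one in cubic time.
The \emph{partner} $\delta(g)$ of a generator $g$ is the relation whose column in $R$ has pivot $g$.
If there is none, we put $\delta(g)=\infty$ and $\gr(\infty)=\infty$.
Note that reductions and partners make no reference to the grades.

Now let $P=\R$ and suppose that the grades are nondecreasing along both orders, with ties in any order.
Put $w_g=R_{\delta(g)}$, or $w_g=e_g$ if $\delta(g)=\infty$.
As $w_g$ has pivot $g$, these vectors form a basis.
The numerator of~\eqref{eq:module} is spanned by the $w_g$ with $\gr(g)\leq p$, and the denominator by those with $\gr(\delta(g))\leq p$.
So $M$ is a direct sum of interval modules, with one \emph{bar} $[\gr(g),\gr(\delta(g)))$ for each generator $g$.
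The nonempty bars form the \emph{barcode} of $M$~\cite{zc}.

\paragraph{The bottleneck distance.}
A \emph{matching} between two finite families of bars is a set of disjoint pairs, each with one bar from either family.
A pair $[u,v),[u',v')$ costs $\max\{|u-u'|,|v-v'|\}$, where $|\infty-\infty|=0$, and an uncovered bar $[u,v)$ costs $(v-u)/2$.
The cost of the matching is the largest of these costs, or $0$ if there are no bars.
The \emph{bottleneck distance} is the least cost of a matching.
Matching a bar to an empty bar $[u,u)$ is never cheaper than leaving both uncovered.
We may therefore keep the empty bars and identify each generator with its bar.

Given $\lambda>0$, call a bar \emph{long} if its length is at least $2\lambda$, and a pair \emph{close} if it costs less than $\lambda$.
The bottleneck distance is less than $\lambda$ exactly when some matching of close pairs covers all long bars.
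The two families can be treated separately:

\begin{theorem}[Mendelsohn and Dulmage~\cite{md}]
\label{thm:md}
Let $X$ and $X'$ be sets of vertices on opposite sides of a finite bipartite graph.
If some matching covers $X$ and some matching covers $X'$, then some matching covers $X\cup X'$.
\end{theorem}

\paragraph{The matching distance.}
Our input consists of presentations $Q$ and $Q'$ of modules $M$ and $N$ over $\R^2$.
Let $H$ be the set of all their generators and relations, let $n=|H|\geq2$, and let $(x_h,y_h)$ be the grade of $h\in H$.
A \emph{slice} is a line of positive slope.
We parameterize it by its $y$-coordinate if the slope is at most $1$, and by its $x$-coordinate otherwise; this accounts for the weights in other formulations.

\begin{definition}
The matching distance $d_\M(M,N)$ is the supremum, over all slices, of the bottleneck distance between the restrictions of $M$ and $N$ to the slice.
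\end{definition}

Let $D$ be the same supremum over the slices of slope at most $1$.
Exchanging the coordinates turns slope $a$ into slope $1/a$, and at slope $1$ the two parameterizations differ by a shift.
So $d_\M$ is the larger of the values of $D$ for the input and for its mirror image, and it suffices to compute $D$.

Write $s=(a,b)$ for the slice $y=ax+b$ with $0<a\leq1$.
Its point at height $t$ is $\geq(x_h,y_h)$ exactly when $t$ is at least
\[
f_h(s)=\max\{y_h,\ ax_h+b\}.
\]
Hence the restrictions are presented by $Q$ and $Q'$ with the grades $f_h(s)$.
These are valid presentations for $a=0$ as well.
For $s\in\Omega=[0,1]\times\R$, let $B(s)$ be the bottleneck distance between their barcodes.

Call a total order on $H$ \emph{sorted at $s$} if $f_h(s)$ is nondecreasing along it.
Any total order on $H$ orders the rows and columns of $Q$ and $Q'$, and one choice of reductions for it gives the bars at every $s$ at which it is sorted.
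These $s$ form a closed set, on which $B$ is a minimum of maxima of finitely many functions, each continuous or identically $\infty$.
Finitely many such sets cover $\Omega$.
Thus $B\colon\Omega\to[0,\infty]$ is continuous, and $D=\sup_\Omega B$.

\section{Deciding if $D\geq\lambda$}
\label{sec:decide}

\paragraph{It suffices to check vertices.}
A \emph{test} is one of the $3n^2$ inequalities
\[
f_h(s)-f_k(s)\geq i\lambda,\qquad h,k\in H,\quad i\in\{0,1,2\}.
\]
Let $\Phi$ consist of the functions $y_h$ and $ax_h+b$ for $h\in H$.
Let $\E$ be the following set of $O(n^2)$ affine functions of $(a,b,\lambda)\in\R^3$:
\[
\E=\{a,\ a-1\}\cup\{\varphi-\psi-i\lambda\mid \varphi,\psi\in\Phi,\ i\in\{0,1,2\}\}.
\]
Up to sign, the members of $\E$ that involve $b$ are
\begin{equation}
\label{eq:pencil}
ax_h+b-j\lambda-y_k,\qquad h,k\in H,\quad j\in\{-2,\dots,2\}.
\end{equation}
For $z\in\R^3$, let $C(z)$ be the polyhedron defined by all the inequalities $e\geq0$ and $e\leq0$, with $e\in\E$, that hold at $z$.
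There are finitely many such polyhedra.
None contains a line, because $\E$ contains $a$, $-\lambda$ and a function involving $b$.
We call $\lambda$ the \emph{level} of the point $(a,b,\lambda)$.

\begin{lemma}
\label{lem:face}
Let $s\in\Omega$ and $B(s)\geq\lambda>0$.
Then every $(s',\lambda')\in C(s,\lambda)$ satisfies $s'\in\Omega$ and $B(s')\geq\lambda'$.
\end{lemma}
\begin{proof}
The inequalities $0\leq a\leq 1$ carry over from $s$ to $s'$.
So does the inequality between $y_h$ and $ax_h+b$, so $f_h$ agrees with the same member of $\Phi$ at both points.
Hence every test that holds at $(s,\lambda)$ holds at $(s',\lambda')$.

By the tests with $i=0$, an order sorted at $s$ is sorted at $s'$, so we can use the same partners at both points.
Take any matching between the generators of $Q$ and $Q'$.
It costs at least $\lambda$ at $s$.
The reason is either an infinite cost, or a test with $i=1$ that holds for a matched pair, or a test with $i=2$ that holds for an uncovered bar.
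Each of these reasons persists, so the matching costs at least $\lambda'$ at $s'$.
\end{proof}

\begin{corollary}
\label{cor:vertex}
\begin{itemize}
\item[(i)] If $0<D<\infty$, then $B$ attains the value $D$, and $D$ is the level of the unique common zero of three functions in $\E$.
\item[(ii)] If $D\geq\lambda>0$, then there is an $s\in\Omega$ with $B(s)\geq\lambda$ that is the unique common zero of two functions $e(\,\cdot\,,\lambda)$ with $e\in\E$.
\end{itemize}
In both cases, one of the functions is, up to sign, of the form~\eqref{eq:pencil}.
\end{corollary}
\begin{proof}
(i): Consider the finitely many polyhedra $C(s,B(s))$ with $B(s)>0$.
By Lemma~\ref{lem:face}, the level is at most $D$ on each of them, so it attains its maximum there at a vertex.
The largest of these maxima is at least every $B(s)$, so it equals $D$.
At the corresponding vertex $(s',D)$, the lemma gives $B(s')\geq D$.

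(ii): By (i), or because $D=\infty$, some $s_0\in\Omega$ has $B(s_0)\geq\lambda$.
The section of $C(s_0,\lambda)$ at level $\lambda$ is a nonempty polyhedron without lines.
Take $s$ to be one of its vertices and apply Lemma~\ref{lem:face}.

Finally, a common zero can only be unique if one of the functions involves $b$.
\end{proof}

\paragraph{Updating barcodes and matchings.}
We store matrices by the labels of their rows and columns, so that changing the order moves no entries.

\begin{lemma}[cf.~\cite{cem}]
\label{lem:swap}
After two consecutive rows or two consecutive columns are swapped in the order, a reduction can be restored in $O(n)$ time, with at most two generators changing partners.
\end{lemma}
\begin{proof}
Suppose row $g$ moves from just before $g'$ to just after it.
The only pivot that can change is $g'$, which becomes $g$ if its column is nonzero in row $g$.
If two columns now have pivot $g$, exactly one of them is nonzero in row $g'$.
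Subtract a multiple of the earlier one from the later one, in $R$ and in $V$, to clear the entry in row $g$.
The later column then has pivot $g'$.

Suppose column $r$ moves from just before $r'$ to just after it.
If $V_{r,r'}=0$, there is nothing to do.
Otherwise, let $v=V_r$ and $v'=V_{r'}$, and choose $c\neq0$ such that $v'-cv$ has $r$-entry zero.
Let the new $V_{r'}$ be $v'-cv$.
Let the new $V_r$ be whichever of $v,v'$ has the earlier pivot after multiplication by $Q$, where the zero vector counts as earliest.
Then $V$ is invertible and upper triangular in the new order.
Moreover, $Qv'-cQv$ has the later of the two pivots, or is zero if $Qv=Qv'=0$.
So after the same operations on $R$, its columns $r$ and $r'$ have the same set of pivots as before.
\end{proof}

Fix $\lambda>0$ and the bars at some $s$.
Call a matching \emph{admissible} if all its pairs are close and all bars of $M$ that it covers are long.

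\begin{lemma}[cf.~\cite{eik}]
\label{lem:augment}
Let $\mu$ be an admissible matching and $g$ an uncovered long bar of $M$.
In $O(n\log n)$ time and $O(n)$ memory, we can find an admissible matching that covers $g$ and all bars of $M$ covered by $\mu$, or conclude that $B(s)\geq\lambda$.
\end{lemma}
\begin{proof}
We run a breadth-first search from $g$.
To process a bar of $M$, we repeatedly find a remaining bar of $N$ close to it and delete that bar.
If the deleted bar is uncovered, we have found an augmenting path and switch $\mu$ along it.
Otherwise, we queue its mate in $\mu$.
If the queue runs empty, the bars of $M$ that were reached are all long and outnumber the bars close to them by one, so $B(s)\geq\lambda$.

The search makes $O(n)$ queries and deletions, and we need each to take $O(\log n)$ time.
Sort the finite right endpoints of the bars of $N$ and cover them greedily by disjoint intervals $[t,t+2\lambda)$.
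This splits the finite bars into groups; the infinite bars form one more group.
Store each group in a balanced search tree ordered by left endpoint, recording in each subtree the bars with the smallest and the largest right endpoint.
Building the trees takes $O(n\log n)$ time.

A bar close to $[u,v)$ must have its left endpoint in $(u-\lambda,u+\lambda)$.
If $v=\infty$, we look for such a bar in the infinite group.
Otherwise, $(v-\lambda,v+\lambda)$ meets at most two of the intervals $[t,t+2\lambda)$, which we locate by binary search, and it meets each in an initial or a final segment.
So in each of these groups, among the bars with left endpoint in $(u-\lambda,u+\lambda)$, it suffices to check those with the smallest and the largest right endpoint.
The tree finds them in $O(\log n)$ time.
\end{proof}

\paragraph{The decision algorithm.}

\begin{theorem}
\label{thm:decide}
For $\lambda>0$, we can decide if $D\geq\lambda$ in $O(n^5\log n)$ time and $O(n^2)$ memory.
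\end{theorem}
\begin{proof}
With $\lambda$ fixed, each of the $O(n^2)$ functions~\eqref{eq:pencil} vanishes on a segment in $\Omega$, parameterized by $a\in[0,1]$.
A \emph{stop} is a point of such a segment at which some function in $\E$ that is not constant on the segment vanishes.
By Corollary~\ref{cor:vertex}\,(ii), $D\geq\lambda$ holds exactly when $B(s)\geq\lambda$ at some stop $s$.
So it is enough to check the stops of one segment in $O(n^3\log n)$ time and $O(n^2)$ memory.

We sort the $O(n^2)$ stops of the segment by $a$ and visit them in this order.
We maintain a sorted order on $H$, reductions of $Q$ and $Q'$, and an admissible matching $\mu$ that covers all long bars of $M$.
We also maintain a second matching in the same way, with the roles of $M$ and $N$ exchanged.
By Theorem~\ref{thm:md}, $B(s)<\lambda$ at every stop at which we have both.
If Lemma~\ref{lem:augment} ever reports $B(s)\geq\lambda$, we are done.

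At the first stop, we sort, reduce, and grow the matchings from the empty one, in $O(n^3)$ time.
At each later stop we do the following.
\begin{enumerate}
\item Restore the sorted order by insertion sort, applying Lemma~\ref{lem:swap} whenever two rows or two columns of the same matrix are swapped.
\item Remove from $\mu$ the pairs that are no longer close or whose bar of $M$ is no longer long.
\item Apply Lemma~\ref{lem:augment} to each uncovered long bar of $M$.
\end{enumerate}

Suppose that $m$ tests have a different outcome than at the previous stop.
Insertion sort swaps $h$ and $k$ at most once, and only if $f_h\leq f_k$ held before and fails now.
So it makes at most $m$ swaps.
Call a generator \emph{affected} if its partner has changed, or if it or its partner occurs in one of the $m$ tests.
At most $2m+2m$ generators are affected.
An unaffected generator is long if and only if it was long before, and likewise for the closeness of two unaffected generators.
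So each bar treated in Step~3 is affected or had an affected mate, and there are at most $4m$ such bars.
The stop therefore takes $O(n+mn\log n)$ time.

Along the segment, $f_h-f_k$ is piecewise affine with at most three pieces, so each test changes its outcome at most six times.
Hence the values of $m$ sum to $O(n^2)$, and the segment takes $O(n^3\log n)$ time.
The stops and the reductions fit in $O(n^2)$ memory.
\end{proof}

\section{Computing $d_\M$}
\label{sec:search}

\paragraph{The candidates come in sorted lists.}
Take $e_1,e_2\in\E$, $h\in H$ and $j\in\{-2,\dots,2\}$, and consider for $k\in H$ the linear system
\[
e_1(a,b,\lambda)=0,\qquad e_2(a,b,\lambda)=0,\qquad ax_h+b-j\lambda=y_k.
\]
Its matrix does not depend on $k$.
If the matrix is invertible, the solution has level $u+vy_k$, where $u$ and $v$ are independent of $k$ and can be computed in constant time.
We call these $n$ levels the \emph{list} of $(e_1,e_2,h,j)$; if the matrix is singular, the list is empty.
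After sorting $H$ by $y$-coordinate once, every list is monotone, and we can compute any entry in constant time without storing the list.

The entries of the $O(n^5)$ lists, counted with repetition, are the \emph{candidates}.
By Corollary~\ref{cor:vertex}\,(i), $D$ is $0$, $\infty$ or a candidate.

\paragraph{Searching through the lists.}
An element $c$ of a finite multiset $A\subset\R$ is a \emph{$\rho$-splitter} if at least $\rho|A|$ elements of $A$ are $\leq c$ and at least $\rho|A|$ are $\geq c$.

\begin{lemma}
\label{lem:splitter}
Given $\alpha<\beta\leq\infty$, let $A$ be the multiset of candidates in $(\alpha,\beta)$.
In $O(n^5\log n)$ time and $O(n^2)$ memory, we can find a $\frac1{16}$-splitter of $A$ or determine that $A$ is empty.
\end{lemma}
\begin{proof}
Splitters can be merged.
Suppose a multiset is divided into nonempty parts $A_1,\dots,A_q$ with $\rho$-splitters $c_1,\dots,c_q$.
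Let $c$ be a median of the $c_t$ with weights $|A_t|$, found by sorting.
The parts with $c_t\leq c$ contain at least half of all elements, and in each of them a fraction of at least $\rho$ is $\leq c_t\leq c$.
The same holds on the other side, so $c$ is a $\frac\rho2$-splitter of the union.

The entries of one list that lie in $(\alpha,\beta)$ are consecutive.
Two binary searches give their number and, if there are any, their median, which is a $\frac12$-splitter.
We run through the lists in three nested loops, over $e_1$, over $e_2$, and over $(h,j)$.
Each loop collects the sizes and splitters of its nonempty parts, merges them, and returns one size and one splitter.
The outermost loop thus returns a $\frac1{16}$-splitter, unless $A$ is empty.
Each loop holds $O(n^2)$ numbers at a time, and we spend $O(\log n)$ time per list in total.
\end{proof}

\begin{theorem}
\label{thm:main}
The matching distance of two $2$-parameter persistence modules, given by presentations with $n$ generators and relations in total, can be computed deterministically in $O(n^5\log^2 n)$ time and $O(n^2)$ memory.
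\end{theorem}
\begin{proof}
Start with $\alpha=0$ and $\beta=\infty$.
While $(\alpha,\beta)$ contains a candidate, find a splitter $c$ by Lemma~\ref{lem:splitter} and decide if $D\geq c$ by Theorem~\ref{thm:decide}.
If so, set $\alpha=c$; otherwise, set $\beta=c$.
Each round takes $O(n^5\log n)$ time and $O(n^2)$ memory, and it discards at least a sixteenth of the remaining candidates.
There are $O(n^6)$ candidates, so there are $O(\log n)$ rounds.

If $D$ is finite, then $\alpha\leq D<\beta$ throughout.
Since $D$ is then $0$ or a candidate, we end with $D=\alpha$.
So we finally decide if $D\geq\alpha+1$, and conclude that $D=\infty$ if so and $D=\alpha$ if not.
We repeat the computation for the mirrored input and return the larger result.
\end{proof}

\section{Conclusion}

The bounds of~\cite{bk} for the exact matching distance follow from one lemma on closed faces, a sweep by insertion sort, and a binary search, and they hold in the worst case with a logarithmic factor to spare.
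The $O(n^5\log n)$ bound of~\cite{bk} for deciding if $d_\M\leq\lambda$, for $\lambda\geq0$, follows too.
One binary search per list gives the least candidate $c>\lambda$ (take $c=\lambda+1$ if there is none), and $D\leq\lambda$ holds exactly when $D<c$.

We have not revisited two side results of~\cite{bk}, neither of which is needed for Theorem~\ref{thm:main}.
One is their linear-space algorithm with exponential running time.
The other is that their randomized search spends only $O(n^4\log^2 n)$ expected time outside the decision algorithm.
That search would be the one to use if the decision problem were solved in substantially less than $n^5$ time, and we do not know whether this is possible.

\end{document}
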